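\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cH{\mathscr{H}}
\newcommand\cI{\mathscr{I}}
\newcommand\cJ{\mathscr{J}}
\newcommand\cK{\mathscr{K}}
\newcommand\cL{\mathscr{L}}
\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\cP{\mathscr{P}}
\newcommand\cR{\mathscr{R}}
\newcommand\cU{\mathscr{U}}
\newcommand\frh{\mathfrak{h}}
\newcommand\fX{\mathfrak{X}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\ioty{\int_0^\infty}
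\newcommand\vep{\varepsilon}
\newcommand\One{\mathbf{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Short proofs for Hardy type spaces]{Short proofs of two theorems on Hardy type spaces on manifolds with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a complete noncompact Riemannian manifold with a lower Ricci bound, positive injectivity radius and spectral gap. Martini, Meda, Vallarino and Veronelli proved that $\cL^{1/2}(\cI+\cL)^{-1/2}$ is an isomorphism of the local atomic Hardy space of $M$ onto the Riesz--Hardy space. They also proved that the Riesz, heat and Poisson Hardy spaces of a Damek--Ricci space are pairwise different.

We derive both theorems directly from classical estimates. For the first, a large translation of the Laplacian absorbs the curvature term in Bochner's formula, so that the Stein--Weiss argument applies; we assume no Riesz transform or maximal characterisation of the local Hardy space. For the second, an integration between horospheres replaces spherical Fourier analysis. This argument also covers all symmetric spaces of the noncompact type.
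\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proofs of the two main results of A.~Martini, S.~Meda, M.~Vallarino and G.~Veronelli \cite{MMVV}.

Let $M$ be a complete connected noncompact Riemannian manifold, with Riemannian measure $\mu$ and nonnegative Laplace--Beltrami operator $\cL$. Write $\cR=\nabla\cL^{-1/2}$, $\cH_t=\e^{-t\cL}$ and $\cP_t=\e^{-t\cL^{1/2}}$, and set $\cH_*f=\sup_{t>0}|\cH_tf|$ and $\cP_*f=\sup_{t>0}|\cP_tf|$. The \emph{Riesz}, \emph{heat} and \emph{Poisson Hardy spaces} $H^1_\cR(M)$, $H^1_\cH(M)$ and $H^1_\cP(M)$ consist of the functions $f$ in $L^1(M)$ for which the norms
\[
\|f\|_1+\|\cR f\|_1,\qquad \|f\|_1+\|\cH_*f\|_1,\qquad \|f\|_1+\|\cP_*f\|_1,
\]
respectively, are finite. On $\BR^n$ they all coincide \cite{FS}. As in \cite{MMVV}, we say that $M$ belongs to the class $\cM$ if it has
\begin{enumerate}[label=(\roman*)]
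\item positive injectivity radius;
\item a lower curvature bound $\Ric\geq-\kappa$, where $\kappa\geq0$;
\item a spectral gap: $\cL\geq b\,\cI$ on $L^2(M)$ for some $b>0$.
\end{enumerate}

Let $\frh^1(M)$ be the local atomic Hardy space, and let $\cU=\cL(\cI+\cL)^{-1}$. The first result \cite[Theorem~2.10]{MMVV}, which is Theorem~\ref{t: Riesz} below, identifies $H^1_\cR(M)$ with $\fX^{1/2}(M)=\cU^{1/2}[\frh^1(M)]$ for every $M$ in $\cM$. The second \cite[Corollary~4.9]{MMVV}, which is Corollary~\ref{c: distinct} below, says that on a Damek--Ricci space $S$
\[
H^1_\cR(S)\subsetneq H^1_\cP(S),\qquad H^1_\cH(S)\subsetneq H^1_\cP(S),\qquad H^1_\cR(S)\not\subseteq H^1_\cH(S).
\]

In \cite{MMVV}, following \cite{MaMV1}, the first result is reduced by the $L^1$ Sobolev inequality to a local one, and we keep this reduction. The difficulty lies in the local result, due to Meda and Veronelli \cite{MVe}: for large $\tau$, an integrable function $g$ is in $\frh^1(M)$ exactly when $\nabla(\tau\cI+\cL)^{-1/2}g$ is integrable. The Euclidean model is the argument of E.~M.~Stein and G.~Weiss \cite{SW}, based on the subharmonicity of a power $q<1$ of the length of the gradient of a harmonic function. Negative curvature can destroy this property. Extending a method of M.~Dindo\v s \cite{Di}, the authors of \cite{MVe} make up for the loss by developing potential theory on a thin slice $M\times(0,2\sigma)$, with estimates for its Poisson operator and for the powers of its Green operator. They also analyse the kernel of the translated Riesz transform. The link between maximal functions and atoms is a further theorem \cite{MaMV2}, which builds on work of A.~Uchiyama.

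Our proof needs none of these results, owing to two observations. First, if $u$ solves $(\partial_t^2-\cL)u=\tau u$, then
\[
\big(|\partial_tu|^2+|\nabla u|^2+\tau u^2\big)^{q/2}
\]
\emph{is} subharmonic when $q<1$ is close to $1$ and $\tau$ is large. The ordinary maximum principle on $M\times(0,\infty)$ then provides a harmonic majorant. Second, for $q$ close to $1$, Green's formula and Harnack's inequality show that this majorant controls the grand maximal function, from which atoms are obtained in the usual way.

Several ingredients have precedents. The matrix inequality in Lemma~\ref{l: subharmonic} comes from \cite{SW}, and its combination with Bochner's formula appears in \cite{Di,MVe}; see also \cite{B2} for subharmonicity on manifolds. D.~Bakry \cite{B1} translated the Laplacian to offset negative curvature in the $L^p$ theory of Riesz transforms. J.~M.~Wilson \cite{W} used Green's formula to construct atoms in $\BR^n$. Lemmas~\ref{l: atoms} and~\ref{l: grand} are versions of known results, and we include their proofs so that the whole argument can be read here.

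The proof of the second result in \cite{MMVV} uses the first one, scales of weighted maximal spaces, and asymptotics for spherical Fourier integrals. We obtain the inclusion of $H^1_\cR(M)$ in $H^1_\cP(M)$, proved on symmetric spaces by J.-Ph.~Anker \cite{A}, by subtracting two subordination formulae. For the heat maximal operator we take essentially the same example as \cite{MMVV}, but integrate over the regions between horospheres instead of estimating pointwise. This is the idea behind the Abel transform (see \cite{ADY}), and it leaves only a one-dimensional Gaussian to deal with. It works on every connected nonunimodular Lie group with a left-invariant metric. The finer results of \cite{MMVV} on weighted maximal spaces and pointwise kernel bounds are not treated here.

\medskip

Section~\ref{s: Riesz} proves the characterisation of $H^1_\cR(M)$. Section~\ref{s: Poisson} compares this space with $H^1_\cP(M)$, and Section~\ref{s: heat} deals with Damek--Ricci spaces.

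\medskip

Throughout, $M$ is an $n$-dimensional manifold in $\cM$, and $B_r(x)$ is an open ball. The letters $C$ and $c$ stand for positive constants, not always the same, which may depend on $M$ and on fixed parameters such as $\tau$.

\section{The Riesz--Hardy space as an image of the Goldberg space}
\label{s: Riesz}

After collecting some classical facts, we prove the local result, Corollary~\ref{c: local}, and deduce Theorem~\ref{t: Riesz} from it.

\subsection{Classical estimates}
We shall use the following facts without proof. None of them concerns Hardy spaces, and only the last requires the spectral gap.

\begin{enumerate}[label=(\alph*)]
\item\label{en: vol} \emph{Volume bounds} (Bishop's theorem and \cite[Proposition~14]{Cr}). We have $\mu(B_r(x))\leq Cr^n\e^{Cr}$ for all $r>0$, and $\mu(B_r(x))\geq cr^n$ for $r\leq1$.

\item\label{en: heat} \emph{Heat kernel bounds} \cite{LY,Da}. The kernel $h_t$ of $\cH_t$ satisfies
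\[
h_t(x,y)+\sqrt t\,|\nabla_xh_t(x,y)|\leq Ct^{-n/2}\e^{-cd(x,y)^2/t}\qquad\forall t\in(0,1].
\]
Moreover $\cH_t1=1$, and bounded solutions of the heat equation are determined by their initial values \cite[Chapters~8 and~11]{Gr}.

\item\label{en: Bakry} \emph{Bakry's inequality} \cite{B1}. For $v$ in $C_c^\infty(M)$ we have $|\nabla\cH_tv|\leq\e^{\kappa t}\cH_t|\nabla v|$. By density, this holds for $v$ in $W^{1,1}(M)$.

\item\label{en: CY} \emph{The Cheng--Yau estimate} \cite{CY}, applied to balls of $M\times\BR$. Let $D$ be the gradient of $M\times\BR$. There is $\Lambda\geq n$, depending only on $n$ and $\kappa$, such that every positive harmonic function $V$ on $M\times(0,\infty)$ satisfies $|D\log V(x,t)|\leq\Lambda/t$ for $t\leq1$.

\item\label{en: max} \emph{Maximal theorems.} For $p>1$, the operator $\cP_*$ is bounded on $L^p(M)$ \cite[Chapter~III]{St}. By \ref{en: vol}, so is the local Hardy--Littlewood operator $\cN v(x)=\sup_{r\leq1}r^{-n}\int_{B_r(x)}|v|\wrt\mu$.

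\item\label{en: Buser} \emph{Buser's theorem} \cite{Bu}. The Cheeger constant of $M$ is positive. Equivalently \cite[Theorem~V.2.1]{Ch}, $\|v\|_1\leq C\|\nabla v\|_1$ for $v$ in $C_c^\infty(M)$, and hence for $v$ in $W^{1,1}(M)$.
\end{enumerate}

By \ref{en: heat}, $\cH_t$ and $\nabla\cH_t$ map $L^1(M)$ boundedly into the continuous functions and vector fields that vanish at infinity. Integrating \ref{en: heat} with the help of \ref{en: vol}, we find that, for $t\leq1$ and $r\geq0$,
\begin{equation}\label{f: tail}
\int_{d(x,y)\geq r}\big(|\nabla_xh_t(x,y)|+|\nabla_yh_t(x,y)|\big)\wrt\mu(x)\leq Ct^{-1/2}\e^{-cr^2/t}.
\end{equation}
Together with the semigroup law, this gives
\begin{equation}\label{f: grad}
\|\nabla\cH_tg\|_1\leq C\max\{1,t^{-1/2}\}\,\|g\|_1\qquad\forall t>0.
\end{equation}

\subsection{Averages of the heat semigroup}
For $\tau\geq0$ consider the operators
\begin{align*}
\cJ_\tau&=(\tau\cI+\cL)^{-1/2}=\frac1{\sqrt\pi}\ioty\e^{-\tau s}s^{-1/2}\,\cH_s\wrt s,\\
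\cK_\tau&=(\tau\cI+\cL)^{1/2}-\cL^{1/2}=\frac1{2\sqrt\pi}\ioty(1-\e^{-\tau s})\,s^{-3/2}\,\cH_s\wrt s,\\
\cP^\tau_t&=\e^{-t(\tau\cI+\cL)^{1/2}}=\ioty\eta_t(s)\,\e^{-\tau s}\,\cH_s\wrt s,
\qquad \eta_t(s)=\frac{t\,\e^{-t^2/(4s)}}{2\sqrt\pi\,s^{3/2}}.
\end{align*}
If $\tau>0$, these formulae show that $\cJ_\tau$ and $\cK_\tau$ are bounded on $L^1(M)$ and $L^2(M)$, and that $\cP^\tau_t$ is a strongly continuous semigroup on $L^1(M)$ of norm at most $\e^{-t\sqrt\tau}$. Since $\|\cH_s\|_{1\to2}\leq C\e^{-bs}$ for $s\geq1$, the operator $\cJ_0=\cL^{-1/2}$ is bounded from $L^1(M)$ to $L^1(M)+L^2(M)$. Thus $\cR f=\nabla\cJ_0f$ is defined as a distribution for every $f$ in $L^1(M)$. The identities
\begin{equation}\label{f: identities}
\cU^{1/2}=\cI-\cK_1\cJ_1,\qquad \cJ_0\,\cU^{1/2}=\cJ_1,\qquad \cJ_\tau(\cI+\cK_\tau\cJ_0)=\cJ_0
\end{equation}
hold on $L^2(M)$ by the spectral theorem, and on $L^1(M)$ by density. The first two show that $\cU^{1/2}$ is bounded and injective on $L^1(M)$.

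For $\tau>0$ and $g$ in $L^1(M)$ put
\[
\|g\|_{(\tau)}=\|g\|_1+\|\nabla\cJ_\tau g\|_1,
\]
with the value $\infty$ if the distribution $\nabla\cJ_\tau g$ is not integrable. The function $|\e^{-\tau s}-\e^{-s}|\,s^{-1/2}\max\{1,s^{-1/2}\}$ is integrable on $(0,\infty)$, so $\nabla(\cJ_\tau-\cJ_1)$ is bounded on $L^1(M)$ by \eqref{f: grad}. Hence
\begin{equation}\label{f: tau}
c\,\|g\|_{(1)}\leq\|g\|_{(\tau)}\leq C\,\|g\|_{(1)}.
\end{equation}

\subsection{Atoms}
We recall the definition of the Goldberg space \cite{Go,MVo}.

\begin{definition}
An \emph{atom} is a function $a$ supported in a ball $B$ of radius $r\leq1$ such that $\|a\|_2\leq\mu(B)^{-1/2}$ and, if $r<1$, $\int a\wrt\mu=0$. The space $\frh^1(M)$ consists of the sums $\sum\lambda_ja_j$ of multiples of atoms with $\sum|\lambda_j|<\infty$. Its norm is the infimum of $\sum|\lambda_j|$ over all such representations. The space $\fX^{1/2}(M)=\cU^{1/2}[\frh^1(M)]$ is normed by $\|\cU^{1/2}g\|_{\fX^{1/2}}=\|g\|_{\frh^1}$.
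\end{definition}

The easier half of the local result goes back to E.~Russ \cite{Ru}; see also \cite{MVo}.

\begin{lemma}\label{l: atoms}
For every $g$ in $\frh^1(M)$ we have $\|g\|_{(1)}\leq C\|g\|_{\frh^1}$.
\end{lemma}

\begin{proof}
It suffices to bound $\|\nabla\cJ_1a\|_1$ for an atom $a$ associated with $B_r(o)$, since $\sum\lambda_j\cJ_1a_j$ then converges in $W^{1,1}(M)$. As $\|\nabla\cJ_1a\|_2\leq\|a\|_2$, the integral over $B_{2r}(o)$ is bounded by the Cauchy--Schwarz inequality. Off this ball,
\[
\int_{M\setminus B_{2r}(o)}|\nabla\cH_sa|\wrt\mu\leq C
\begin{cases}
s^{-1/2}\e^{-cr^2/s}&\text{if }s\leq r^2,\\
r/s&\text{if }r^2<s\leq1,\\
1&\text{if }s>1.
\end{cases}
\]
The first and third bounds follow from \eqref{f: tail} and \eqref{f: grad}, since $\|a\|_1\leq1$. In the second case $a$ has integral zero, so
\[
\|\cH_{s/2}a\|_1\leq\sup_{y\in B_r(o)}\|h_{s/2}(\cdot,y)-h_{s/2}(\cdot,o)\|_1\leq Crs^{-1/2}
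\]
by \eqref{f: tail}, and we apply \eqref{f: grad} to $\cH_{s/2}a$. The integral of these bounds against $\e^{-s}s^{-1/2}\wrt s$ is bounded independently of $r$.
\end{proof}

The \emph{grand maximal function} of $g$ in $L^1(M)$ is
\[
g^*(x)=\sup\, r^{-n}\Big|\int_Mg\,\phi\wrt\mu\Big|,
\]
where $0<r\leq1$ and $\phi$ runs over the Lipschitz functions with compact support in $B_r(x)$ such that $|\phi|\leq1$ and $|\nabla\phi|\leq1/r$. It is lower semicontinuous, and $|g|\leq Cg^*$ almost everywhere by Lebesgue's differentiation theorem. The next proof is the classical construction of \cite{Co,La,MS}.

\begin{lemma}\label{l: grand}
If $g$ and $g^*$ are in $L^1(M)$, then $g$ is in $\frh^1(M)$ and $\|g\|_{\frh^1}\leq C\|g^*\|_1$.
\end{lemma}

\begin{proof}
We first recall the Whitney partition associated with a $1$-Lipschitz function $\rho:M\to[0,1]$. Choose a maximal disjoint family of balls $B_{\rho(x_i)/20}(x_i)$ with $\rho(x_i)>0$, and put $r_i=\rho(x_i)/2$ and $B_i=B_{r_i}(x_i)$. By maximality, the balls $B_{r_i/4}(x_i)$ cover $\{\rho>0\}$. Since $r_i<\rho<3r_i$ on $B_i$, the balls $B_i$ have bounded overlap by \ref{en: vol}. Dividing the functions $(1/2-d(\cdot,x_i)/r_i)_+$ by their sum, we obtain $\phi_i\geq0$, compactly supported in $B_i$, with $\sum\phi_i=\One_{\{\rho>0\}}$ and $|\nabla\phi_i|\leq C/r_i$.

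When $\rho\equiv1$, we have $(\phi_ig)^*\leq C\One_{B_{3/2}(x_i)}\,g^*$, and so $\sum\|(\phi_ig)^*\|_1\leq C\|g^*\|_1$. We may therefore assume that $g$ is supported in a ball $B_{1/2}(o)$. By homogeneity we may also assume that $\|g^*\|_1=\frac12\inf_x\mu(B_{1/4}(x))$.

For integers $k\geq0$, the open set $\Omega_k=\{g^*>2^k\}$ then contains no ball of radius $1/4$. Let $B^k_i$, $r^k_i$ and $\phi^k_i$ be associated with $\rho_k=d(\cdot,M\setminus\Omega_k)$, so that $r^k_i\leq1/8$. If $B^{k+1}_j$ meets $B^k_i$, then $r^{k+1}_j\leq3r^k_i$, because $\rho_{k+1}\leq\rho_k$. In particular $|\nabla(\phi^k_i\phi^{k+1}_j)|\leq C/r^{k+1}_j$. Each $B^k_i$ lies in a ball of radius $3r^k_i$ centred at a point where $g^*\leq2^k$. Consequently
\begin{equation}\label{f: averages}
\Big|\int g\,\phi^k_i\wrt\mu\Big|\leq C2^k\mu(B^k_i),\qquad
\Big|\int g\,\phi^k_i\phi^{k+1}_j\wrt\mu\Big|\leq C2^k\mu(B^{k+1}_j).
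\end{equation}
Write $\pi^k_iv=v-\mu(B^k_i)^{-1}\big(\int v\wrt\mu\big)\One_{B^k_i}$, and set
\[
g_k=\sum_i\pi^k_i(g\,\phi^k_i),\qquad
a^k_i=\pi^k_i(g\,\phi^k_i)-\sum_j\pi^{k+1}_j(g\,\phi^k_i\phi^{k+1}_j).
\]
These series converge absolutely in $L^1(M)$. Moreover $\sum_ia^k_i=g_k-g_{k+1}$ and $\|g_k\|_1\leq2\int_{\Omega_k}|g|\wrt\mu\to0$. Thus
\[
g=(g-g_0)+\sum_{k\geq0}\sum_ia^k_i.
\]
The function $a^k_i$ has integral zero and is supported in the ball concentric with $B^k_i$ of radius $7r^k_i<1$. It is the sum of $g\,\phi^k_i\One_{M\setminus\Omega_{k+1}}$ and of terms controlled by \eqref{f: averages}, so $|a^k_i|\leq C2^k$ by bounded overlap. In the same way $|g-g_0|\leq C$, and $g-g_0$ is supported in $B_1(o)$. All these functions are multiples of atoms, and
\[
\|g\|_{\frh^1}\leq C+C\sum_{k,i}2^k\mu(B^k_i)\leq C+C\sum_k2^k\mu(\Omega_k)\leq C\|g^*\|_1.\qedhere
\]
\end{proof}

\subsection{Subharmonicity}
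From now on we fix
\[
p=1+\frac1{2\Lambda},\qquad q=\frac1p,
\]
with $\Lambda$ as in \ref{en: CY}. Since $q>n/(n+1)$, we can also fix $\tau>0$ so large that
\begin{equation}\label{f: choice}
\frac\kappa\tau+(2-q)\,\frac{n+1}{n+2}\leq1.
\end{equation}
Let $\Delta=\partial_t^2-\cL$ be the Laplacian of $M\times\BR$.

\begin{lemma}\label{l: subharmonic}
Suppose that $u$ is real and $\Delta u=\tau u$ on $M\times(0,\infty)$, and put $F=(|Du|^2+\tau u^2)^{1/2}$. Then $\Delta F^q\geq0$ wherever $F>0$.
\end{lemma}

\begin{proof}
In an orthonormal frame, consider the symmetric matrix of order $n+2$
\[
A=\begin{pmatrix}D^2u&\sqrt\tau\,Du\\ \sqrt\tau\,(Du)^{\mathsf T}&-\tau u\end{pmatrix}.
\]
Its Hilbert--Schmidt norm satisfies
\[
|A|^2=|D^2u|^2+2\tau|Du|^2+\tau^2u^2\geq\tau F^2.
\]
Hence Bochner's formula gives
\[
\tfrac12\Delta F^2=|A|^2+\Ric(\nabla u,\nabla u)\geq(1-\kappa/\tau)\,|A|^2.
\]
Since $\tr A=0$, each eigenvalue $\lambda$ of $A$ is minus the sum of the others, so that $\lambda^2\leq(n+1)(|A|^2-\lambda^2)$. The vector $(Du,\sqrt\tau\,u)$ has length $F$, and the first $n+1$ components of its image under $A$ form the vector $F\,DF$. Therefore $|DF|^2\leq\frac{n+1}{n+2}|A|^2$. By \eqref{f: choice},
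\[
\Delta F^q=qF^{q-2}\big(\tfrac12\Delta F^2-(2-q)|DF|^2\big)\geq0.\qedhere
\]
\end{proof}

\subsection{The local characterisation}
The following estimate is the main step.

\begin{proposition}\label{p: main}
For every $g$ in $L^1(M)$,
\[
\|g^*\|_1+\Big\|\sup_{t>0}|\cP^\tau_tg|\Big\|_1\leq C\,\|g\|_{(\tau)}.
\]
\end{proposition}

\begin{proof}
We may suppose that $g$ is real and $\|g\|_{(\tau)}<\infty$. By \ref{en: Bakry}, $\|\cH_\vep g\|_{(\tau)}\leq\e^{\kappa\vep}\|g\|_{(\tau)}$. As $\vep\to0$, we have $\cH_\vep g\to g$ in $L^1(M)$, and hence $\cP^\tau_t\cH_\vep g\to\cP^\tau_tg$ uniformly for each $t>0$, by \ref{en: heat}. By Fatou's lemma it is thus enough to treat nonzero functions of the form $g=\cH_\vep\tilde g$, with $\tilde g$ in $L^1(M)$.

Set $u(\cdot,t)=\cP^\tau_t\cJ_\tau g$. Then $\Delta u=\tau u$ and $\partial_tu=-\cP^\tau_tg$. Let $F$ be as in Lemma~\ref{l: subharmonic}. Each of $u$, $\partial_tu$ and $\nabla u$ is obtained by applying $\cH_\vep$ or $\nabla\cH_\vep$ to a continuous curve $[0,\infty)\to L^1(M)$ that tends to $0$ as $t\to\infty$. So $F$ is continuous on $M\times[0,\infty)$ and vanishes at infinity. The function $w=F(\cdot,0)^q$ is bounded and continuous, and
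\begin{equation}\label{f: w}
\|w\|_p^p\leq\|g\|_1+\|\nabla\cJ_\tau g\|_1+\sqrt\tau\,\|\cJ_\tau g\|_1\leq C\|g\|_{(\tau)}.
\end{equation}

Let $V(\cdot,t)=\cP_tw$. This is a positive harmonic function with continuous boundary values $w$. We claim that $F^q\leq V$. Otherwise $F^q-V$ attains a positive maximum, and the set where it does so is a compact subset of $M\times(0,\infty)$ on which $F>0$. By Lemma~\ref{l: subharmonic} and the strong maximum principle this set is also open, which is impossible. Thus $F\leq V^p$. Writing $W=\cP_*w$, we obtain
\begin{equation}\label{f: radial}
\sup_{t>0}|\cP^\tau_tg|\leq W^p.
\end{equation}

Now let $x$, $r$ and $\phi$ be as in the definition of $g^*$, and put $\Phi(y,t)=(1-t/r)\,\phi(y)$. Green's formula on $M\times(\delta,r)$, with $\delta\to0$, gives
\[
\Big|\int_Mg\,\phi\wrt\mu\Big|
=\Big|\int_0^r\!\!\int_M\big(\langle Du,D\Phi\rangle+\tau u\Phi\big)\wrt\mu\wrt t\Big|
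\leq\frac Cr\int_0^r\!\!\int_{B_r(x)}V^p\wrt\mu\wrt t.
\]
For $y$ in $B_r(x)$ and $t<r$, integrate \ref{en: CY} from $(y,t)$ to $(y,r)$, and from there to $(x,r)$. This yields $V(y,t)\leq(\e r/t)^\Lambda\,V(x,r)$. Since $\Lambda(p-1)=1/2$,
\[
V(y,t)^p=V(y,t)^{p-1}\,V(y,t)\leq(\e r/t)^{1/2}\,W(x)^{p-1}\,W(y).
\]
As $r^{-1}\int_0^r(r/t)^{1/2}\wrt t=2$, it follows that
\begin{equation}\label{f: grand}
g^*\leq C\,W^{p-1}\,\cN W.
\end{equation}
By H\"older's inequality and \ref{en: max}, the right-hand sides of \eqref{f: radial} and \eqref{f: grand} have integrals at most $C\|w\|_p^p$. We conclude by \eqref{f: w}.
\end{proof}

\begin{corollary}\label{c: local}
A function $g$ in $L^1(M)$ belongs to $\frh^1(M)$ if and only if $\|g\|_{(1)}<\infty$, and the norms $\|\cdot\|_{\frh^1}$ and $\|\cdot\|_{(1)}$ are equivalent.
\end{corollary}

\begin{proof}
Combine \eqref{f: tau}, Proposition~\ref{p: main} and Lemmas~\ref{l: atoms} and~\ref{l: grand}.
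\end{proof}

\subsection{From the local to the global Riesz transform}
We now bring in the spectral gap.

\begin{lemma}\label{l: potential}
Let $f$ be in $H^1_\cR(M)$ and $\sigma>0$. Put $v=\cJ_0f$ and $g=f+\cK_\sigma v$. Then $\cJ_\sigma g=v$ and
\[
\|v\|_1+\|g\|_{(\sigma)}\leq C\|f\|_{H^1_\cR}.
\]
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$, with $v_j$ in $L^j(M)$. For $\vep>0$, the function $(|v|-\vep)_+$ is integrable, being at most $|v_1|+|v_2|^2/\vep$. Its gradient is bounded by $|\nabla v|=|\cR f|$. Applying \ref{en: Buser} and letting $\vep\to0$, we get $\|v\|_1\leq C\|\cR f\|_1$. Hence $\|g\|_1\leq C\|f\|_{H^1_\cR}$. Finally, $\cJ_\sigma g=v$ by \eqref{f: identities}, so $\nabla\cJ_\sigma g=\cR f$.
\end{proof}

\begin{theorem}\label{t: Riesz}
For every manifold $M$ in the class $\cM$, the spaces $H^1_\cR(M)$ and $\fX^{1/2}(M)$ are equal, and their norms are equivalent.
\end{theorem}

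\begin{proof}
Suppose that $f=\cU^{1/2}g$ with $g$ in $\frh^1(M)$. By \eqref{f: identities}, $\|f\|_1\leq C\|g\|_1$ and $\cR f=\nabla\cJ_1g$. Thus $\|f\|_{H^1_\cR}\leq C\|g\|_{\frh^1}$ by Lemma~\ref{l: atoms}.

Conversely, let $f$ be in $H^1_\cR(M)$, and take $v$ and $g$ from Lemma~\ref{l: potential} with $\sigma=1$. By Corollary~\ref{c: local}, $g$ is in $\frh^1(M)$ and $\|g\|_{\frh^1}\leq C\|f\|_{H^1_\cR}$. By \eqref{f: identities}, $\cU^{1/2}g=g-\cK_1v=f$.
\end{proof}

\section{The Poisson maximal operator for the class \texorpdfstring{$\cM$}{M}}
\label{s: Poisson}

In this section we compare $H^1_\cR(M)$ with $H^1_\cP(M)$. The only further estimate we need is the elementary bound
\begin{equation}\label{f: eta}
|\partial_t\eta_t(s)|\leq Cs^{-3/2}\,\e^{-t^2/(8s)}\qquad\forall s,t>0.
\end{equation}

\begin{theorem}\label{t: Poisson}
For every $M$ in $\cM$ we have $H^1_\cR(M)\subsetneq H^1_\cP(M)$.
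\end{theorem}

\begin{proof}
Let $f$ be in $H^1_\cR(M)$, and take $v$ and $g$ from Lemma~\ref{l: potential} with $\sigma=\tau$. Then
\[
\cP_tf-\cP^\tau_tg=-\partial_t(\cP_t-\cP^\tau_t)v=-\ioty\partial_t\eta_t(s)\,(1-\e^{-\tau s})\,\cH_sv\wrt s.
\]
As with \eqref{f: identities}, the equality of the outer terms follows from the spectral theorem and density. By \eqref{f: eta}, the last integral is bounded in modulus by $C\cK_\tau|v|$ for every $t$. Hence
\[
\cP_*f\leq\sup_{t>0}|\cP^\tau_tg|+C\cK_\tau|v|,
\]
which is integrable by Proposition~\ref{p: main} and Lemma~\ref{l: potential}.

To see that the inclusion is proper, fix $\psi\geq0$ in $C_c^\infty(M)$ with integral $1$, and let $f_T=\cL^{1/2}\cP_T\psi$. Since $\cP_tf_T=-\partial_t\cP_{t+T}\psi$, the bound \eqref{f: eta} gives
\[
\Big\|\sup_{t\geq0}|\cP_tf_T|\Big\|_1\leq C\ioty s^{-3/2}\,\e^{-T^2/(8s)}\,\|\cH_s\psi\|_1\wrt s=\frac CT.
\]
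So $f=\sum_{k\geq0}f_{2^k}$ belongs to $H^1_\cP(M)$. However, $\cJ_0f=\sum_{k\geq0}\cP_{2^k}\psi$ is a series of nonnegative functions of integral $1$, and is not integrable. By Lemma~\ref{l: potential}, $f$ is not in $H^1_\cR(M)$.
\end{proof}

\section{The heat maximal operator on Damek--Ricci spaces}
\label{s: heat}

It remains to find a function in $H^1_\cR(S)$ whose heat maximal function is not integrable.

\subsection{A height function}
A Damek--Ricci space is the extension of a group of Heisenberg type by its dilations, with a left-invariant metric \cite{ADY}. We only use that it is a connected nonunimodular Lie group with a left-invariant metric, and we let $S$ be any such group. By the Iwasawa decomposition, every symmetric space of the noncompact type is isometric to one of them.

For a left-invariant vector field $X$ we have $X(\log\det\mathrm{Ad})=\tr\ad X=-\operatorname{div}X$. Thus $Z=\nabla\log\det\mathrm{Ad}$ is a nonzero left-invariant field, and $\operatorname{div}Z=-|Z|^2$. With $Q=|Z|$ and $\beta=-Q^{-1}\log\det\mathrm{Ad}$, we obtain
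\begin{equation}\label{f: beta}
|\nabla\beta|=1,\qquad -\cL\beta=Q>0.
\end{equation}
On a Damek--Ricci space the level sets of $\beta$ are horospheres.

The group $S$ is in the class $\cM$. Indeed, it is homogeneous and noncompact, and it has a spectral gap because $Q\|v\|_2^2=-\int\langle\nabla\beta,\nabla(v^2)\rangle\wrt\mu\leq2\|v\|_2\|\nabla v\|_2$ for real $v$ in $C_c^\infty(S)$.

\subsection{Integration between horospheres}
The next result uses nothing about $S$ beyond \eqref{f: beta}.

\begin{proposition}\label{p: heat}
Suppose that $M$ is in $\cM$ and carries a smooth function $\beta$ satisfying \eqref{f: beta}. If $\psi$ is in $C_c^\infty(M)$ and has integral $1$, then $f=\cH_1\cL\psi$ belongs to $H^1_\cR(M)$ but not to $H^1_\cH(M)$.
\end{proposition}

\begin{proof}
The functions $f$ and $\cL^{1/2}\psi=\cJ_1(\psi+\cL\psi)-\cK_1\psi$ are integrable. By \eqref{f: grad}, so is $\cR f=\nabla\cH_1\cL^{1/2}\psi$. Thus $f$ is in $H^1_\cR(M)$.

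Let $\gamma(z)=(4\pi)^{-1/2}\e^{-z^2/4}$. For bounded continuous $\varphi$ on $\BR$,
\[
\cH_t(\varphi\circ\beta)(x)=\int_\BR\varphi\big(\beta(x)+Qt+\sqrt t\,z\big)\,\gamma(z)\wrt z,
\]
since, by \eqref{f: beta}, both sides are bounded solutions of the heat equation with the same initial value. By bounded convergence the formula also holds for $\varphi=\One_{[a,\infty)}$. As $\cH_t$ is symmetric, we deduce that
\[
\int_{\{\beta\geq a\}}\cH_t\psi\wrt\mu=\int_M\psi\,\Big(\int_\zeta^\infty\gamma(z)\wrt z\Big)\wrt\mu,
\qquad\text{where }\zeta=\frac{a-\beta-Qt}{\sqrt t}.
\]
Differentiation in $t$ gives
\[
-\sqrt t\int_{\{\beta\geq a\}}\cH_t\cL\psi\wrt\mu=\int_M\psi\,\gamma(\zeta)\Big(Q+\frac\zeta{2\sqrt t}\Big)\wrt\mu.
\]
Take $t=k^2$, and let the integer $k$ tend to infinity. Uniformly on the support of $\psi$, we have $\zeta\to0$ if $a=Qk^2$, and $\zeta\to2Q$ if $a=Q(k+1)^2$. So the disjoint sets $E_k=\{Qk^2\leq\beta<Q(k+1)^2\}$ satisfy
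\[
k\int_{E_k}\cH_*f\wrt\mu\geq k\,\Big|\int_{E_k}\cH_{k^2}\cL\psi\wrt\mu\Big|\longrightarrow Q\big(\gamma(0)-\gamma(2Q)\big)>0.
\]
Since $\sum1/k$ diverges, $\cH_*f$ is not integrable.
\end{proof}

\begin{corollary}\label{c: distinct}
Let $S$ be a Damek--Ricci space or, more generally, a connected nonunimodular Lie group with a left-invariant metric. Then:
\begin{enumerate}[label=(\roman*)]
\item $H^1_\cR(S)\subsetneq H^1_\cP(S)$;
\item $H^1_\cH(S)\subsetneq H^1_\cP(S)$;
\item $H^1_\cR(S)\not\subseteq H^1_\cH(S)$.
\end{enumerate}
In particular, no two of the three spaces coincide.
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{t: Poisson}, and part (iii) follows from Proposition~\ref{p: heat}. Since $\eta_t$ is a probability density, $\cP_*f\leq\cH_*f$, which gives the inclusion in (ii). It is proper by (i) and (iii).
\end{proof}

\end{document}
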